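\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{prblm}{Problem}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{Short intervals containing many values of $n+f(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Erd\H{o}s asked for which arithmetic functions $f$ the numbers $n+f(n)$ have unbounded local density at every scale below the typical size of $f$. He considered functions growing more slowly than $(\log n)^{1-c}$, and expected the property to fail for $\phi$ and $\sigma$. We show that it holds for every multiplicative $f:\mathbb{N}\to\mathbb{N}$ in this range with $f(p)\le p^{o(1)}$, and for the corresponding additive functions up to $(\log n)^{1/2-c}$. We also confirm that it fails for $\phi$ and $\sigma$.
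\end{abstract}
\maketitle

\section{Introduction}
We would like to know how unevenly the numbers $n+f(n)$ can be spread when $f$ is an arithmetic function. To measure this we put
\begin{equation}
N_f(x,H)=\#\{n\in\mathbb{N}:\ x<n+f(n)\le x+H\}.
\end{equation}
If $f$ grows slowly then $N_f(x,H)$ is about $H$ on average over $x$. For a smooth function such as $f(n)=\log n$ it is never much larger than this. A function which depends on the factorization of $n$ might behave quite differently.

Erd\H{o}s, S\'ark\"ozy and Pomerance \cite{EPSI} showed that the equation $n+f(n)=m+f(m)$ has infinitely many solutions with $n\ne m$ for a wide class of functions $f$. For the number of distinct prime factors $\omega(n)$ the same authors \cite{EPSIV} later proved the much stronger bound
\begin{equation}\label{eq:EPS}
\max_{x\le X}N_\omega(x,1)\gg\frac{(\log X)^{1/2}}{\log\log X}.
\end{equation}
The size of the set of values of $n+f(n)$ for $f=\omega,\tau,\phi$ has been studied by Gabdullin, Iudelevich and Luca \cite{GIL}. Here $\tau$ is the divisor function and $\phi$ is Euler's function.

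We say that $f$ has `property (E)' if
\begin{equation}\label{eq:PropertyE}
\limsup_{x\to\infty}\frac{N_f(x,F(x))}{F(x)}=\infty
\end{equation}
for every non-decreasing $F:[1,\infty)\to[1,\infty)$ such that $F(n)/f(n)\to0$ along a set of natural density $1$. Erd\H{o}s \cite{ErdosNZ,ErdosJap} raised the following question, which is Problem 122 in \cite{Bloom}.
\begin{prblm}[Erd\H{o}s]
Which arithmetic functions have property (E)?
\end{prblm}
The conditions that $F$ be non-decreasing and at least $1$ are our reading of the question. Without conditions of this kind $F$ could be changed freely on a set of density zero, or the intervals could contain no integers.

As recorded in \cite{Bloom}, Erd\H{o}s had in mind functions growing more slowly than $(\log n)^{1-c}$. He reported that he, Pomerance and S\'ark\"ozy could prove the property for $\omega$ and $\tau$, and thought that it probably fails for $\phi$ and for the sum of divisors $\sigma$. The case of $\omega$ follows from \eqref{eq:EPS}. We do not know of a published proof for $\tau$, or of any result for a general class of functions.

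We answer the question for all positive integer-valued multiplicative functions in Erd\H{o}s's range which satisfy a mild bound at the primes. We also treat additive functions in a shorter range, and we decide the cases of $\phi$ and $\sigma$.

\section{Main results}
\begin{thrm}\label{thrm:Main}
Let $c>0$, and let $f$ be an integer-valued function with $f(p)\le p^{o(1)}$ as $p\to\infty$ through the primes. Suppose that one of the following holds.
\begin{enumerate}
\item $f\ge1$ is multiplicative, and $f(n)\le(\log n)^{1-c}$ for almost all $n$.
\item $f\ge0$ is additive, and $f(n)\le(\log n)^{1/2-c}$ for almost all $n$.
\end{enumerate}
Then $f$ has property (E).
\end{thrm}
This includes $\tau$, $2^{\omega}$, $2^{\Omega}$, $\omega$ and $\Omega$, but it requires no regularity of the values $f(p)$. When these values are constant we obtain an explicit bound.
\begin{thrm}\label{thrm:Quant}
Let $\epsilon>0$, and let $f$ be an integer-valued multiplicative function with $f(p)=a\ge2$ for all primes $p$. If $X$ is large in terms of $a$ and $\epsilon$, then for each integer $1\le H\le(\log X)^{1-\epsilon}$ there is an integer $x\in(X,5X]$ with
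\[N_f(x,H)\gg\frac{(H\log X)^{1/2}}{(\log\log X)^2}.\]
\end{thrm}
For $\phi$ and $\sigma$ the behaviour depends on the length of the interval.
\begin{thrm}\label{thrm:Phi}
Let $f=\phi$ or $f=\sigma$.
\begin{enumerate}
\item There is a constant $\gamma_f\in(0,1)$ such that $N_f(x,H)\sim\gamma_fH$ as $x\to\infty$, uniformly for $x\exp(-\frac13\sqrt{\log x})\le H\le x$. In particular, $f$ does not have property (E).
\item There is a constant $c_0>0$ such that $N_f(x,1)\ge\exp(c_0\log x/\log\log x)$ for infinitely many integers $x$.
\end{enumerate}
\end{thrm}
These results do not classify all arithmetic functions. We leave open additive functions of size between $(\log n)^{1/2}$ and $\log n$, and multiplicative functions such as $\tau_3$ whose normal order exceeds $\log n$.

As in \cite{EPSIV}, we use the Chinese remainder theorem to give prescribed prime factors to many integers $x-j$ at once. For a multiplicative function it is not enough to know the approximate size of $f$ at the remaining cofactor, since a factor of $2$ moves $n+f(n)$ out of the interval. We need the distribution of $f$ in a progression with a large modulus, and for general $f$ there is no Siegel--Walfisz theorem. We therefore build the modulus from random large primes. The large sieve, applied to bilinear forms in the manner of Motohashi \cite{Motohashi}, then gives the required distribution. Part (2) of Theorem \ref{thrm:Phi} adapts a pigeonhole argument of Erd\H{o}s \cite{Erdos36} and Prachar \cite{Prachar}.

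\section{Proof of Theorems \ref{thrm:Main} and \ref{thrm:Quant}}
We let $X$ be large and write $\LL=\log X$. We let $\DD$ be the set of powers of $2$ in $[X^{1/4},X^{1/3}]$, so that $\LL/9\le\#\DD\le\LL/8$.

Let $\BB$ be a set of positive integers and $\QQ$ a set of primes. For $1\le m\le X^{1/10}$ we let $\TT(m)$ be the set of pairs $(b,q)\in\BB\times\QQ$ such that
\begin{equation}\label{eq:Ranges}
B<b\le2B,\qquad \frac{X}{mB}<q\le\frac{2X}{mB}
\end{equation}
for some $B\in\DD$. Any such pair satisfies
\begin{equation}\label{eq:Sizes}
X<mbq\le4X,\qquad b<X^{1/2}<q\le2X^{3/4}.
\end{equation}
We measure the number of these pairs by
\begin{equation}
\kappa=\kappa(\BB,\QQ)=\inf_{1\le m\le X^{1/10}}\frac{m}{X}\#\TT(m).
\end{equation}
Given integers $a$ and $r\ge1$, we put
\[
v_r(b,q)=\begin{cases}a^rf(b)f(q),&\text{if $f$ is multiplicative,}\\ ra+f(b)+f(q),&\text{if $f$ is additive.}\end{cases}
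\]
Both theorems will be deduced from the next result, which is proved in Section \ref{sec:Prop}.

\begin{prpstn}\label{prpstn:Main}
Let $X$ be sufficiently large, and let $f$ be an integer-valued additive or multiplicative function. Suppose that the following hold.
\begin{enumerate}
\item $\LL^{20}\le P\le\LL^{21}$, and $\PP$ is a set of at least $\LL^{10}$ primes in $(P,2P]$ on which $f$ takes a constant value $a$.
\item No element of $\BB$ has a prime factor in $(P,2P]$, and $f$ takes at most $\LL$ values on $\BB$.
\item $H,r_1,\dots,r_R$ are positive integers, and $J_1,\dots,J_R$ are disjoint sets of integers in $[1,X]$, such that $v_{r_i}(b,q)-h\in J_i$ for all $b\in\BB$, $q\in\QQ$, $1\le h\le H$ and $1\le i\le R$.
\item $K=\sum_{i=1}^Rr_i\#J_i$ satisfies $K\le\LL/(\log\LL)^2$.
\end{enumerate}
Then there is an integer $x\in(X,5X]$ with
\[N_f(x,H)\ge\frac{\kappa RH-1}{5}.\]
\end{prpstn}

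We begin with Theorem \ref{thrm:Main}. We may assume that $c\le1/4$. We put $\theta=1-c$ in case (1) and $\theta=1/2-c$ in case (2), and we fix a function $F$ as in the definition of property (E). For large $y$ there is an $n\in[y,2y]$ with $F(n)\le f(n)\le(\log n)^\theta$, and so
\begin{equation}\label{eq:FBound}
F(y)\le(\log 2y)^\theta.
\end{equation}

We first choose $\PP$ and $X$. Let $\mathcal{S}$ be the set of primes with $f(p)\ge2$ in case (1), and with $f(p)\ge1$ in case (2). The sum $\sum_{p\in\mathcal{S}}1/p$ diverges. Otherwise the square-free integers with no prime factor in $\mathcal{S}$ would have positive density, and on them $f(n)\le1\le F(n)$. Hence there are arbitrarily large $P$ for which $(P,2P]$ contains at least $P/(\log P)^2$ primes of $\mathcal{S}$. Since $f(p)\le p^{o(1)}$, a subset $\PP$ of at least $P^{1/2}$ of these primes share a common value $f(p)=a\le P^{o(1)}$.

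There are $\gg P^{1/20}$ consecutive powers of $5$ whose logarithms lie in $[P^{1/21},P^{1/20}]$. By \eqref{eq:FBound}, $F$ cannot double at each of them. We let $X$ be one for which $F(5X)\le2F(X)$, and we put $H=\lfloor F(X)\rfloor$. Then condition (1) of Proposition \ref{prpstn:Main} holds, and
\begin{equation}
a\le\LL^{o(1)},\qquad 1\le H\le2\LL^\theta.
\end{equation}
For $x\in(X,5X]$ we have $H\le F(x)\le4H$. Thus, if the remaining conditions of the proposition hold with $\kappa\ge1/20$, we obtain an $x\in(X,5X]$ with
\begin{equation}\label{eq:Conclusion}
\frac{N_f(x,F(x))}{F(x)}\ge\frac{N_f(x,H)}{4H}\ge\frac{R-20}{400}.
\end{equation}
It therefore suffices to verify these conditions with $R$ arbitrarily large. We note that only $o(B)$ integers in $(B,2B]$ have a prime factor in $(P,2P]$, because $\sum_{P<p\le2P}1/p=o(1)$.

Suppose that we are in case (1). We fix $0<\epsilon\le c/12$, and let $t\le\LL^{1-c+\epsilon}$ be given by Lemma \ref{lmm:Concentration} below. We take
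\begin{align*}
\BB&=\{b:\ t\LL^{-\epsilon}\le f(b)\le t\LL^{\epsilon},\ b\text{ has no prime factor in }(P,2P]\},\\
\QQ&=\{q\text{ prime}:\ f(q)\le\LL^\epsilon\}.
\end{align*}
Condition (2) holds since $t\LL^\epsilon\le\LL$. By Lemma \ref{lmm:Concentration}, $\BB$ contains at least half of the integers in $(B,2B]$ for each $B\in\DD$, and the primes up to $X$ outside $\QQ$ have reciprocal sum $o(1)$. Lemma \ref{lmm:Density} then gives $\kappa\ge1/18-o(1)\ge1/20$.

We put $R=\lfloor c/(12\epsilon)\rfloor$ and $V_i=\LL^{1-c+6i\epsilon}$ for $1\le i\le R$. We let $r_i$ be the least positive integer with $a^{r_i}t\ge V_i$. Since $t<V_1$ and $2\le a\le\LL^\epsilon$, we have $r_i\le2\log\LL$ and $V_i\le a^{r_i}t\le V_i\LL^\epsilon$. It follows that
\begin{equation}
V_i\LL^{-\epsilon}\le v_{r_i}(b,q)\le V_i\LL^{3\epsilon}\qquad(b\in\BB,\ q\in\QQ).
\end{equation}
We also have $H\le V_i\LL^{-\epsilon}/2$. So condition (3) holds with
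\[J_i=\mathbb{Z}\cap[V_i\LL^{-\epsilon}/2,\ V_i\LL^{3\epsilon}],\]
these sets being disjoint because $V_{i+1}=V_i\LL^{6\epsilon}$. They are all contained in $[1,\LL^{1-c/4}]$, so $K\le2\LL^{1-c/4}\log\LL$ and condition (4) holds. Thus \eqref{eq:Conclusion} holds for arbitrarily large $x$. Letting $\epsilon\to0$ gives \eqref{eq:PropertyE}.

Suppose next that we are in case (2). We put $G=\lceil2\LL^{1/2-c}\rceil$, so that $a,H\le G$, and we take
\begin{align*}
\BB&=\{b:\ f(b)\le G,\ b\text{ has no prime factor in }(P,2P]\},\\
\QQ&=\{q\text{ prime}:\ f(q)\le G\}.
\end{align*}
Condition (2) is clear, and $\BB$ contains $(1-o(1))B$ integers of $(B,2B]$ for each $B\in\DD$. If $q\in(X^{1/2},X]$ is a prime outside $\QQ$, then $q$ has at least $X/(2q)$ multiples $n\le X$, and each has $f(n)\ge f(q)>G$. Different primes $q$ give different $n$, and there are only $o(X)$ such $n$ in total. Hence these primes have reciprocal sum $o(1)$, and Lemma \ref{lmm:Density} again gives $\kappa\ge1/20$.

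We put $R=\lfloor\LL^{c/2}\rfloor$, and let $r_i$ be the least integer with $r_ia\ge4iG$. Then $4iG\le v_{r_i}(b,q)<(4i+3)G$, so condition (3) holds with
\[J_i=\mathbb{Z}\cap[(4i-1)G,\ (4i+3)G).\]
Finally $K\ll R^2G^2\ll\LL^{1-c}$, which gives condition (4). This completes the proof of Theorem \ref{thrm:Main}.

We turn to Theorem \ref{thrm:Quant}. We take $P=\LL^{20}$, let $\PP$ be the set of all primes in $(P,2P]$, and let $\QQ$ be the set of all primes. Let $\BB_\ell$ be the set of square-free integers with exactly $\ell$ prime factors, none of them in $(P,2P]$. By the Hardy--Ramanujan theorem, the sets $\BB_\ell$ with $\ell\le2\log\LL$ together contain at least half of the integers in $(B,2B]$ for each $B\in\DD$. By Lemma \ref{lmm:Density} and the pigeonhole principle, one of these sets $\BB=\BB_\ell$ has $\kappa\gg1/\log\LL$.

We now choose
\[R=\Bigl\lfloor\frac{(\LL/H)^{1/2}}{2\log\LL}\Bigr\rfloor,\qquad r_i=i+\lceil\log_2H\rceil.\]
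Then $v_{r_i}(b,q)$ has the constant value $w_i=a^{r_i+\ell+1}$. We have $w_1\ge2H$, $w_{i+1}\ge2w_i$ and $w_R\le X$, so condition (3) holds with $J_i=\{w_i-H,\dots,w_i-1\}$. Since $R\ge\LL^{\epsilon/3}$ we have $r_i\le2R$, and so $K\le2HR^2\le\LL/(\log\LL)^2$. Proposition \ref{prpstn:Main} now gives an $x$ with $N_f(x,H)\gg RH/\log\LL$, as required.

We remark that both exponents in Theorem \ref{thrm:Main} come from condition (4), which keeps the modulus below $X$. In the multiplicative case each of about $\LL^\theta$ integers needs only $O(\log\LL)$ prescribed prime factors. In the additive case each of them may need about $\LL^\theta$ such factors.

\section{Lemmas}
We write $\sum^*_{\chi\,(d)}$ for a sum over the primitive characters modulo $d$.

\begin{lmm}\label{lmm:LargeSieve}
Let $D\ge1$ and $B,Y\ge D^2$. For any sets of integers $U\subseteq(B,2B]$ and $V\subseteq(Y,2Y]$ we have
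\[\sum_{d\le D}\ \sideset{}{^*}\sum_{\chi\,(d)}\Bigl|\sum_{b\in U}\sum_{q\in V}\chi(bq)\Bigr|\ll BY.\]
\end{lmm}
\begin{proof}
The large sieve inequality \cite[Theorem 7.13]{IK} gives
\[\sum_{d\le D}\ \sideset{}{^*}\sum_{\chi\,(d)}\Bigl|\sum_{b\in U}\chi(b)\Bigr|^2\ll(D^2+B)\#U\ll B^2.\]
The corresponding sum for $V$ is $\ll Y^2$, and the result follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lmm}\label{lmm:Density}
For large $X$ we have
\[\kappa(\BB,\QQ)\ge\frac{1}{\LL}\sum_{B\in\DD}\frac{\#(\BB\cap(B,2B])}{B}-2\sum_{\substack{X^{1/2}<q\le X\\ q\text{ prime},\ q\notin\QQ}}\frac1q.\]
\end{lmm}
\begin{proof}
Fix $m$, and write $Y=X/(mB)$ for $B\in\DD$. Since $X^{1/2}\le Y\le X^{3/4}$, the prime number theorem shows that $(Y,2Y]$ contains at least $Y/\LL$ primes. This gives the first term if all primes are allowed. The intervals $(Y,2Y]$ are disjoint as $B$ varies. A prime $q\notin\QQ$ in one of them therefore accounts for at most $B\le2X/(mq)$ pairs, which gives the second term.
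\end{proof}

The next lemma shows that an upper bound valid for almost all $n$ forces $\log f$ to be concentrated.

\begin{lmm}\label{lmm:Concentration}
Let $0<c<1$, and let $f\ge1$ be multiplicative with $f(n)\le(\log n)^{1-c}$ for almost all $n$. Fix $0<\epsilon<1$. Then as $X\to\infty$ we have
\begin{equation}\label{eq:LargeValues}
\sum_{\substack{p\le X\\ f(p)>\LL^\epsilon}}\frac1p=o(1).
\end{equation}
Moreover, for all large $X$ there is a number $t\in[1,\LL^{1-c+\epsilon}]$ such that, for each $B\in\DD$, at least $0.55B$ integers $b\in(B,2B]$ satisfy $t\LL^{-\epsilon}\le f(b)\le t\LL^\epsilon$.
\end{lmm}
\begin{proof}
The least prime with $f(p)>\LL^\epsilon$ tends to infinity with $X$. So if \eqref{eq:LargeValues} fails, there is a fixed $\delta\in(0,1/8]$ with the following property. For arbitrarily large $X$, some set $\mathcal{A}$ of the primes in \eqref{eq:LargeValues} has $\delta\le\sum_{p\in\mathcal{A}}1/p\le2\delta$.

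Put $k=\lceil2/\epsilon\rceil$ and $y=X^{k+2}$. We count integers $n=dn'\le y$, where $d$ is a product of $k$ distinct primes of $\mathcal{A}$ and $n'$ has no prime factor in $\mathcal{A}$. For each $d$ there are at least $(1-2\delta)y/d-1\ge y/(2d)$ choices of $n'$. Since $\min\mathcal{A}\to\infty$, we have $\sum_d1/d\ge\delta^k/k!-o(1)$. Thus these integers form a positive proportion of those up to $y$. Each of them has
\[f(n)\ge f(d)\ge\LL^2>\log y,\]
contrary to our hypothesis. This proves \eqref{eq:LargeValues}.

For the second statement we let $\eta>0$ be small in terms of $\epsilon$, and write $W=\log\LL$. We put
\[g(n)=\sum_{\substack{p|n\\ f(p)\le\LL^\eta}}\log f(p),\qquad A(y)=\sum_{p\le y}\frac{g(p)}{p},\qquad A=A(X).\]
Since $0\le g(p)\le\eta W$, the Tur\'an--Kubilius inequality \cite[Chapter 4]{Elliott} gives
\begin{equation}\label{eq:TK}
\sum_{n\le y}(g(n)-A(y))^2\ll y\sum_{p\le y}\frac{g(p)^2}{p}\le\eta WAy\qquad(2\le y\le X).
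\end{equation}
For square-free $n$ we have $g(n)\le\log f(n)$. Hence at least $X/2$ integers $n\le X$ have $g(n)\le(1-c)W$. If $A>(1-c)W$, then \eqref{eq:TK} with $y=X$ gives $(A-(1-c)W)^2\ll\eta WA$. In any case, therefore,
\[A\le(1-c)W+O(\eta^{1/2}W)\le(1-c+\epsilon)W.\]
We take $t=e^A$.

For $B\in\DD$ we have $0\le A-A(2B)\ll\eta W$, by Mertens' theorem. So \eqref{eq:TK} with $y=2B$ shows that $|g(b)-A|\le\epsilon W$ for all but $O(\eta\epsilon^{-2}B)$ integers $b\le2B$. By \eqref{eq:LargeValues} with $\eta$ in place of $\epsilon$, only $o(B)$ integers $b\le2B$ have a prime factor with $f(p)>\LL^\eta$. If $b$ is square-free and has no such factor then $g(b)=\log f(b)$. The square-free integers have density $6/\pi^2>0.6$, so the result follows on taking $\eta$ small enough.
\end{proof}

Our last lemma is needed only for part (2) of Theorem \ref{thrm:Phi}.

\begin{lmm}\label{lmm:Gallagher}
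There is an absolute constant $C\ge1$ with the following property. For every large $Z$ there is a number $p_0$, equal to $1$ or to a prime, such that
\[\#\{p\le Z^C:\ p\equiv\rho\pmod M\}\gg\frac{Z^C}{\phi(M)\log Z}\]
whenever $M\le Z$, $(M,p_0)=1$ and $(\rho,M)=1$.
\end{lmm}
\begin{proof}
This is the usual consequence of Gallagher's prime number theorem \cite[Theorem 7]{Gallagher}, with $p_0$ a prime factor of the exceptional modulus if there is one. See also \cite[\S2]{FMT}.
\end{proof}

\section{Proof of Proposition \ref{prpstn:Main}}\label{sec:Prop}
We may assume that $\kappa RH>1$. Let $J=J_1\cup\dots\cup J_R$, so that $\#J\le K\le\LL$.

For each $i$ and each $j\in J_i$ we choose $r_i$ primes from $\PP$ uniformly at random, all $K$ choices being independent. We let $m_j$ be the product of the primes chosen for $j$, and we put
\[Q=\prod_{j\in J}m_j,\qquad Q_j=Q/m_j.\]
By conditions (1) and (4) we have $Q\le(2P)^K\le X^{1/10}$.

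Let $\mathcal{E}$ be the event that the $K$ primes are distinct and that none of them divides a difference $j-j'$ of distinct elements of $J$. Each such difference has at most $\LL$ prime factors in $\PP$, so
\begin{equation}\label{eq:BadEvent}
\mathbb{P}(\mathcal{E}\text{ fails})\le\frac{K^2+K^3\LL}{\#\PP}\le2\LL^{-6}.
\end{equation}

For $j\in J_i$ we define
\begin{align*}
\TT_j(m)&=\{(b,q)\in\TT(m):\ j<v_{r_i}(b,q)\le j+H\},\\
M_j&=\frac{m_j}{X}\#\TT_j(m_j),\\
E_j&=\frac{m_j}{X}\sum_{\substack{d|Q_j\\ d>1}}\ \sideset{}{^*}\sum_{\chi\,(d)}\Bigl|\sum_{(b,q)\in\TT_j(m_j)}\chi(bq)\Bigr|.
\end{align*}
We claim that, whenever $\mathcal{E}$ occurs, there is an integer $x\in(X,5X]$ with
\begin{equation}\label{eq:Claim}
N_f(x,H)\ge\frac15\sum_{j\in J}(M_j-E_j).
\end{equation}

To see this, let $x_0\pmod Q$ be the class with $x_0\equiv j\pmod{m_j}$ for all $j\in J$, and consider the sum
\[S=\sum_{\substack{X<x\le5X\\ x\equiv x_0\pmod Q}}N_f(x,H).\]
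Take $j\in J_i$ and $(b,q)\in\TT_j(m_j)$, and put $n=m_jbq$ and $x=n+j$. By \eqref{eq:Sizes} we have $x\in(X,5X]$. By \eqref{eq:Sizes} and condition (2), the integers $m_j$, $b$ and $q$ are pairwise coprime. Therefore $f(n)=v_{r_i}(b,q)$, and
\[x<n+f(n)\le x+H.\]
The congruence $x\equiv x_0\pmod{m_j}$ holds automatically. So $x\equiv x_0\pmod Q$ exactly when $m_jbq\equiv x_0-j\pmod{Q_j}$. For $j'\ne j$ we have $x_0-j\equiv j'-j\pmod{m_{j'}}$, and on $\mathcal{E}$ this is coprime to $m_{j'}$. The condition thus takes the form $bq\equiv\rho_j\pmod{Q_j}$ with $(\rho_j,Q_j)=1$.

The pair $(x,n)$ determines $j$. It then determines $q$, as the largest prime factor of $n/m_j$, and hence $b$. We conclude that
\begin{equation}\label{eq:SLower}
S\ge\sum_{j\in J}\#\{(b,q)\in\TT_j(m_j):\ bq\equiv\rho_j\pmod{Q_j}\}.
\end{equation}
We detect the congruence with characters modulo $Q_j$. Every product $bq$ is coprime to $Q_j$, so each character may be replaced by the primitive character which induces it. The term $j$ of \eqref{eq:SLower} is then at least
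\[\frac{X}{m_j\phi(Q_j)}(M_j-E_j).\]
That term is also non-negative, so it is at least $(X/Q)(M_j-E_j)$. The sum $S$ has at most $5X/Q$ terms, and \eqref{eq:Claim} follows.

It remains to estimate the right hand side of \eqref{eq:Claim} on average. We start with the main terms. By condition (3), each pair in $\TT(m)$ lies in $\TT_j(m)$ for exactly $H$ values of $j\in J_i$. The variables $m_j$ with $j\in J_i$ all have the same distribution. If $m$ has this distribution then
\[\mathbb{E}\sum_{j\in J_i}M_j=\mathbb{E}\,\frac mX\sum_{j\in J_i}\#\TT_j(m)=H\,\mathbb{E}\,\frac mX\#\TT(m)\ge\kappa H.\]
From \eqref{eq:Ranges} we always have $M_j\le2\#\DD\le\LL$. Summing over $i$ and using \eqref{eq:BadEvent}, we obtain
\begin{equation}\label{eq:MainTerm}
\mathbb{E}\Bigl(1_{\mathcal{E}}\sum_{j\in J}M_j\Bigr)\ge\kappa RH-2\LL^{-4}.
\end{equation}

For the error terms we condition on $m_j=m$, which is independent of $Q_j$. A given integer $d>1$ divides $Q_j$ with probability at most $K/\#\PP$, as we see by considering one prime factor of $d$. Hence
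\begin{equation}\label{eq:Conditional}
\mathbb{E}(E_j\mid m_j=m)\le\frac{K}{\#\PP}\cdot\frac mX\sum_{d\le X^{1/10}}\ \sideset{}{^*}\sum_{\chi\,(d)}\Bigl|\sum_{(b,q)\in\TT_j(m)}\chi(bq)\Bigr|.
\end{equation}
We split $\TT_j(m)$ according to $B\in\DD$ and the value of $f(b)$. Once these are fixed, the remaining conditions involve only $q$. By condition (2), this writes $\TT_j(m)$ as a disjoint union of at most $\LL^2$ product sets $U\times V$, with $U\subseteq(B,2B]$, $V\subseteq(Y,2Y]$ and $BY=X/m$.

We have $B,Y\ge X^{1/5}$, so Lemma \ref{lmm:LargeSieve} applies with $D=X^{1/10}$. It shows that the right hand side of \eqref{eq:Conditional} is $O(K\LL^2/\#\PP)$. Therefore
\begin{equation}\label{eq:ErrorTerm}
\mathbb{E}\sum_{j\in J}E_j\ll\frac{K^2\LL^2}{\#\PP}\le\LL^{-6}.
\end{equation}
By \eqref{eq:MainTerm} and \eqref{eq:ErrorTerm}, some outcome in $\mathcal{E}$ has $\sum_{j\in J}(M_j-E_j)\ge\kappa RH-1$. Together with \eqref{eq:Claim}, this proves the proposition.

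\section{Proof of Theorem \ref{thrm:Phi}}
We write $f(n)=nu(n)$. Then $u$ is multiplicative, $|\log u(p^k)|\ll1/p$ uniformly in $k$, and $u(n)\ll\log\log(n+2)$.

For part (1) we put $z=\exp(\sqrt{\log x})$ and $V(z)=\prod_{p\le z}(1-1/p)$. Any $n$ counted by $N_f(x,H)$ is at most $2x$. We factor $n=sb$, where the prime factors of $s$ are at most $z$ and those of $b$ exceed $z$. Then $u(b)=1+O(z^{-1}\log x)$, and so
\begin{equation}\label{eq:Linearize}
n+f(n)=sb\,(1+u(s))\Bigl(1+O\Bigl(\frac{\log x}{z}\Bigr)\Bigr).
\end{equation}
Rankin's trick with $\delta=1/\log z$ gives
\begin{equation}\label{eq:Rankin}
\sum_{\substack{s>x^{1/2}\\ p|s\Rightarrow p\le z}}\frac1s\le x^{-\delta/2}\prod_{p\le z}\Bigl(1-\frac{1}{p^{1-\delta}}\Bigr)^{-1}\ll\exp\Bigl(-\frac12\sqrt{\log x}\Bigr)\log z.
\end{equation}
Thus only $o(H)$ integers $n\le2x$ have $s>x^{1/2}$.

Now fix $s\le x^{1/2}$. We have $xz^{-1}\log x=o(H)$. By \eqref{eq:Linearize}, the set of $b$ with $x<sb+f(sb)\le x+H$ therefore contains the integers free of primes up to $z$ in one interval, and is contained in the set of such integers in another. Both intervals have length
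\[(1+o(1))\frac{H}{s(1+u(s))}\ge x^{1/3}.\]
By the fundamental lemma of the sieve \cite[Chapter 6]{IK}, a proportion $(1+o(1))V(z)$ of the integers in such an interval have no prime factor up to $z$. These estimates are uniform in $s$. Summing over $s$, and completing the sum by \eqref{eq:Rankin}, we find that
\begin{equation}
N_f(x,H)=HV(z)\sum_{p|s\Rightarrow p\le z}\frac{1}{s(1+u(s))}+o(H).
\end{equation}

To evaluate this, let $\nu_p$ be independent random variables with $\mathbb{P}(\nu_p=k)=(1-1/p)p^{-k}$ for $k\ge0$, and put $U_z=\prod_{p\le z}u(p^{\nu_p})$. The coefficient of $H$ above is $\mathbb{E}(1+U_z)^{-1}$. Since
\[\sum_p\mathbb{E}|\log u(p^{\nu_p})|\ll\sum_p\frac{1}{p^2}<\infty,\]
the variables $U_z$ converge almost surely to a limit $U\in(0,\infty)$. By dominated convergence we obtain $N_f(x,H)\sim\gamma_fH$, with $\gamma_f=\mathbb{E}(1+U)^{-1}\in(0,1)$.

The function $F(x)=x/\log(ex)$ is non-decreasing and at least $1$ on $[1,\infty)$. It satisfies $F(n)/f(n)\to0$, because $f(n)\gg n/\log\log n$. For this $F$ the ratio in \eqref{eq:PropertyE} tends to $\gamma_f$, so property (E) fails.

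For part (2) we take $e_0=-1$ if $f=\phi$ and $e_0=1$ if $f=\sigma$. If $n=pq$ with $p,q$ distinct primes, then
\begin{equation}\label{eq:Identity}
2(n+f(n))-1=(2p+e_0)(2q+e_0).
\end{equation}
Let $Z$ be large, let $C$ and $p_0$ be as in Lemma \ref{lmm:Gallagher}, and put $Y=Z^C$. Let $M$ be the product of the odd primes $\ell\le\frac12\log Z$ other than $p_0$. Then $M\le Z$ and $\omega(M)\gg\log Y/\log\log Y$.

For each $d|M$, exactly $\prod_{\ell|M/d}(\ell-2)$ reduced classes $\rho\pmod M$ satisfy $(2\rho+e_0,M)=d$. By Lemma \ref{lmm:Gallagher}, the number of pairs of primes $p,q\le Y$ with $(2p+e_0,M)=d$ and $(2q+e_0,M)=M/d$ is
\[\gg\frac{Y^2}{\phi(M)^2(\log Y)^2}\prod_{\ell|M}(\ell-2)\gg\frac{Y^2}{M(\log Y)^2}.\]
All these pairs have $p\ne q$, and different $d$ give different pairs. In each case the right hand side of \eqref{eq:Identity} is a multiple of $M$ not exceeding $9Y^2$. One such multiple therefore arises from $\gg2^{\omega(M)}/(\log Y)^2$ pairs, and each $n$ comes from at most two of them. Hence there is an integer $x\le9Y^2$ with
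\[N_f(x,1)\gg\frac{2^{\omega(M)}}{(\log Y)^2}.\]
Letting $Z\to\infty$ gives part (2).

\end{document}
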